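\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{la}{Lemma}
\newtheorem{pn}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\epf}{\hfill $\Box$\medskip}
\begin{document}
\begin{center}
{\large\bf A SECOND MOMENT PROOF OF THE CONVERGENCE RATE}\\
{\large\bf OF SIEVE MLES FOR NEURAL SPIKE TRAINS}\footnote{{\em AMS subject
classifications}. Primary 62G20; secondary 62M09, 60G55.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
This article concerns spike trains whose conditional intensity is a free firing
rate $s$ multiplied by a recovery function $r$. For $q$-smooth $s$ and $r$ with
$q>1/2$, Chan and Loh (2007) showed that sieve maximum likelihood estimators
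based on $n$ spike trains have $L_1$ risk $O(n^{-q/(2q+1)}\log^{1/2}n)$. We give
a short proof that uses Taylor's theorem and two variance computations in place
of metric entropy and exponential inequalities. It removes the logarithmic
factor and does not need an absolute refractory period. A short proof of the
matching lower bounds is included.
\end{quote}

\section{Introduction}

A neuron signals to other cells by emitting brief electrical pulses, or spikes,
and the sequence of times at which it does so is its spike train [see, for
example, Dayan and Abbott (2001)]. Treating each spike as a point in time leads
to a counting process model [cf.\ Brillinger (1992)].

Write $N(t)$ for the number of spikes in $[0,t)$ and $w_1<w_2<\cdots$ for the
spike times. The law of $N$ is determined by its conditional intensity, the
instantaneous rate of firing given the past. An intensity that depends on $t$
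alone ignores the time that a neuron needs to recover after firing. Johnson and
Swami (1983), Miller (1985) and Berry and Meister (1998) allow for recovery by
taking
\begin{equation}
\lambda(t\,|\,w_1,\ldots,w_{N(t)})=
\begin{cases}
s(t) & \text{if } N(t)=0,\\
s(t)\,r(t-w_{N(t)}) & \text{if } N(t)\geq 1,
\end{cases}
\label{eq:model}
\end{equation}
where $s\geq0$ is the free firing rate function and $r\geq0$ is the recovery
function.

Chan and Loh (2007) studied sieve maximum likelihood estimators (MLEs)
$\hat s_n$ and $\hat r_n$ computed from $n$ independent copies of $N$ on
$[0,T)$. Their main estimation theorem (Theorem 2 in the arXiv version, whose
numbering we use) assumes that $s$ and $r$ are $q$-smooth with $q>1/2$ and that
$r$ vanishes on an interval $[0,\theta]$. It states that the $L_1$ risk of
$\hat s_n$ on $[0,T)$ is $O(n^{-q/(2q+1)}\log^{1/2}n)$, and that if $s>0$ the
same holds for $\hat r_n$ on $[0,T^*]$ for each $T^*<T$. This is the theorem
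reproved here. Their paper also has an independent part on template matching,
which we do not consider.

Their proof bounds the bracketing entropy of the spike train densities and
truncates the log-likelihood ratios. Following Wong and Shen (1995), it then
derives an exponential inequality by chaining with Bernstein's inequality. The
resulting Hellinger bound is converted to a Kullback--Leibler bound, which costs
the logarithm, and finally to $L_1$ bounds. One can quote a general theorem in
place of the chaining argument [see van de Geer (1995) for counting processes
and Kaji (2026) for a recent version for sieve MLEs], but such theorems are
themselves proved by entropy and exponential inequalities.

The present proof needs neither. The inequality $\log x\leq x-1$, applied at
each spike to the square root of the intensity, bounds the log-likelihood ratio
by two random {\em linear} functionals minus a squared distance. Their variances
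remain controlled where the intensity vanishes, so no truncation is required.
On a finite dimensional space, the supremum of a linear functional is controlled
by its variances alone. Taylor's theorem reduces the problem to such spaces.

Section 2 carries out this reduction. Section 3 applies it to the likelihood and
shows in Theorem \ref{tm:main} that
\[
E_{s,r}\int_0^T|\hat s_n(t)-s(t)|\,dt=O(n^{-q/(2q+1)})
\]
and, when $s>0$,
\[
E_{s,r}\int_0^{T^*}|\hat r_n(u)-r(u)|\,du=O(n^{-q/(2q+1)}).
\]
The only facts about counting processes that we quote are the likelihood formula
and the mean and variance of a martingale integral. Section 4 gives a single
argument for the two lower bounds of Chan and Loh (2007), so these rates are
exactly optimal. Two moment computations are placed in Appendix A.

The ingredients have precedents. Applying $\log x\leq x-1$ to square roots is a
standard first step [cf.\ van de Geer (1993)]. The $L_2$ distance between root
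intensities is used by van de Geer (1995), by Baraud and Birg\'e (2009) and, for
Poisson intensities of product form, by Sart (2015). Piecewise polynomial
approximation is classical [cf.\ Birman and Solomjak (1967)], as is the use of
an orthonormal basis to evaluate a supremum [cf.\ Birg\'e and Massart (1998)].
The closest argument to Section 2 that we know is the decomposition method of
Kloeckner (2020), which bounds an empirical measure on a H\"older ball by summing
standard deviations over dyadic scales. Proposition \ref{pn:max} is a localized
version of that method for products of two functions. Eggermont and LaRiccia
(1999) analyze a penalized likelihood density estimator by another direct route,
a comparison with a kernel estimator. From Chan and Loh (2007) we take the ideas
of raising the true functions into the sieve and of identifying $s$ from the
period before the first spike.

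\section{Piecewise polynomial approximation}

Let $N$ have intensity (\ref{eq:model}) on $[0,T)$, where $0<T<\infty$. We
introduce an isolated point $*$, meaning that no spike has yet occurred, and put
$I=[0,T)\cup\{*\}$ and $\cX=[0,T)\times I$. The state of the neuron at time $t$
is
\[
X(t)=\begin{cases}(t,*) & \text{if } N(t)=0,\\
(t,\,t-w_{N(t)}) & \text{if } N(t)\geq1.\end{cases}
\]
Free firing rate and recovery functions are always given the value 1 at $*$. For
functions $a,b$ on $I$, define $(a\otimes b)(t,u)=a(t)b(u)$ on $\cX$. With
$g=\sqrt s\otimes\sqrt r$, the intensity is $g^2(X(t))$ and the density of the
spike train is
\begin{equation}
p_{s,r}(\{w_1,\ldots,w_{N(T)}\})
=\exp\Big[-\int_0^Tg^2(X(t))\,dt\Big]\prod_{j=1}^{N(T)}g^2(X(w_j))
\label{eq:lik}
\end{equation}
[see Daley and Vere-Jones (2003), Chapter 7].

The parameter space and the sieve are those of Chan and Loh (2007). Write
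$q=q_0+q_1$ with $q_0\geq0$ an integer and $0<q_1\leq1$, and fix positive
constants $\tilde\kappa=(\kappa_0,\ldots,\kappa_{q_0+1})$. Let $\Theta$ consist
of the functions $a^2$ such that $a\in{\mathcal C}^{q_0}[0,T)$, $a\geq0$,
\[
\sup_{[0,T)}|a^{(j)}|<\kappa_j\quad(0\leq j\leq q_0),\qquad
\frac{|a^{(q_0)}(t_1)-a^{(q_0)}(t_2)|}{|t_1-t_2|^{q_1}}<\kappa_{q_0+1}
\quad(t_1\neq t_2).
\]
For $0\leq\delta_n<\kappa_0$, the sieve is
$\Theta_n=\{f\in\Theta:\sqrt f\geq\delta_n\text{ on }[0,T)\}$. We assume that
$s,r\in\Theta$, abbreviate $E_{s,r}$ to $E$, and set
\[
\ve_n=n^{-q/(2q+1)}.
\]
The letter $C$ denotes positive constants that depend only on $\tilde\kappa$,
$q$ and $T$ and may change from one occurrence to the next.

Let $\cH_K$ be the set of functions on $I$ that are bounded in absolute value by
$K$ and whose $q_0$th derivative on $[0,T)$ is H\"older continuous with exponent
$q_1$ and constant $K$. By Leibniz's rule we can fix $K\geq1$, depending only on
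$\tilde\kappa,q,T$, such that $\cH_K$ contains $f$ and $\sqrt f$ for every
$f\in\Theta$. Then $g\leq K$, and both $g$ and $g^2$ belong to
\[
\cP=\{a\otimes b:\ a,b\in\cH_K,\ b(*)=1\}.
\]

Define a nonrandom measure $\mu$ of total mass $T$ on $\cX$, and a seminorm, by
\[
\mu(f)=E\int_0^Tf(X(t))\,dt,\qquad \|f\|^2=\mu(f^2).
\]
Apply (\ref{eq:lik}) on $[0,t)$. The probability of no spike is at least
$e^{-K^2T}$, and the density of a single spike at $v$ is at least
$e^{-K^2T}s(v)$. Keeping only these two possibilities and integrating over $t$,
we obtain for $f\geq0$
\begin{equation}
e^{K^2T}\mu(f)\geq\int_0^Tf(t,*)\,dt
+\int_0^T\!\!\int_0^{T-u}f(v+u,u)\,s(v)\,dv\,du.
\label{eq:occ}
\end{equation}
This lets us separate the two factors of a product.

\begin{la}\label{la:sep}
If $h=a\otimes b$ and $\bar h=\bar a\otimes\bar b$ are in $\cP$, then
\[
\|(\bar a-a)\otimes1\|+\|a\otimes(\bar b-b)\|\leq C\|\bar h-h\|.
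\]
\end{la}
\pf Since $(\bar h-h)(t,*)=\bar a(t)-a(t)$, (\ref{eq:occ}) gives
\[
\|(\bar a-a)\otimes1\|^2=\int_0^T(\bar a-a)^2\,dt\leq e^{K^2T}\|\bar h-h\|^2.
\]
The bound on the second term follows from $|\bar b|\leq K$ and
\begin{equation}
\bar h-h=(\bar a-a)\otimes\bar b+a\otimes(\bar b-b).
\label{eq:split}
\end{equation}
\epf

Let $V_m$ be the space of functions on $I$ that are polynomials of degree at
most $q_0$ on each interval $[(i-1)T/m,\,iT/m)$, $1\leq i\leq m$, and are
arbitrary at $*$. Then $\dim V_m=(q_0+1)m+1$ and $V_m\subset V_{2m}$.

\begin{la}\label{la:taylor}
Let $m\geq1$ be an integer. Each $f\in\cH_{2K}$ can be written as
$f=\sum_{j\geq0}f_j$, where $f_j\in V_{2^jm}$ and, pointwise on $I$,
\[
|f_j|\leq C\,2^{-jq}(|f|+m^{-q}).
\]
\end{la}
\pf Let $\pi_mf\in V_m$ agree with $f$ at $*$, and on each of the $m$ intervals
with the Taylor polynomial of $f$ of degree $q_0$ at the left endpoint. By
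Taylor's theorem, $|f-\pi_mf|\leq2K(T/m)^q$. Take $f_0=\pi_mf$ and
$f_j=\pi_{2^jm}f-\pi_{2^{j-1}m}f$ for $j\geq1$. \epf

\begin{pn}\label{pn:max}
Let $q>1/2$ and fix $h=a\otimes b\in\cP$. Let $L$ be a random finite signed
measure on $\cX$ such that $E[L(f)^2]\leq\|f\|^2/n$ for every bounded measurable
$f$. Then there is a random variable $Z\geq0$ with $EZ^2\leq C\ve_n^2$ such
that, almost surely,
\[
|L(\bar h-h)|\leq Z\,(\|\bar h-h\|+\ve_n)\qquad\text{for all }\bar h\in\cP.
\]
\end{pn}
\pf Take $m=\lceil n^{1/(2q+1)}\rceil$, so that $m^{-q}\leq\ve_n$ and
$m/n\leq2\ve_n^2$. For $j,k\geq0$, the nonrandom space
\[
W_{jk}={\rm span}\{v\otimes v',\ a\otimes v:\ v\in V_{2^jm},\ v'\in V_{2^k}\}
\]
has dimension at most $C2^{j+k}m$. Choose a basis $(e_l)$ of it that is
orthogonal with respect to $\mu$ and has $\|e_l\|\in\{0,1\}$, and put
$Z_{jk}=[\sum_lL(e_l)^2]^{1/2}$. Then $EZ_{jk}^2\leq C2^{j+k}\ve_n^2$. If
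$\|e_l\|=0$, then $L(e_l)=0$ almost surely. Hence by the Cauchy--Schwarz
inequality, outside a single null set,
\begin{equation}
|L(f)|\leq Z_{jk}\|f\|\qquad\text{for all }j,k\geq0\text{ and }f\in W_{jk}.
\label{eq:cs}
\end{equation}

Now let $\bar h=\bar a\otimes\bar b\in\cP$ and $\Delta=\|\bar h-h\|+\ve_n$. Use
Lemma \ref{la:taylor} with the above $m$ to write $\bar a-a=\sum_j\varphi_j$ and
$\bar b-b=\sum_j\psi_j$. Use it with 1 in place of $m$ to write
$\bar b=\sum_k\bar b_k$, where $\bar b_k\in V_{2^k}$ and
$|\bar b_k|\leq C2^{-kq}$. By (\ref{eq:split}),
\[
\bar h-h=\sum_{j,k\geq0}\varphi_j\otimes\bar b_k+\sum_{j\geq0}a\otimes\psi_j,
\]
and both series converge absolutely in the supremum norm. We have
$\varphi_j\otimes\bar b_k\in W_{jk}$ and $a\otimes\psi_j\in W_{j0}$, and Lemmas
\ref{la:sep} and \ref{la:taylor} give
\begin{align*}
\|\varphi_j\otimes\bar b_k\|&\leq C2^{-(j+k)q}\big(\|(\bar a-a)\otimes1\|+m^{-q}\big)
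\leq C2^{-(j+k)q}\Delta,\\
\|a\otimes\psi_j\|&\leq C2^{-jq}\big(\|a\otimes(\bar b-b)\|+m^{-q}\big)
\leq C2^{-jq}\Delta.
\end{align*}
Applying $L$ term by term and using (\ref{eq:cs}), we get
$|L(\bar h-h)|\leq Z\Delta$, where $Z=C\sum_{j,k}2^{-(j+k)q}Z_{jk}$ does not
depend on $\bar h$. By Minkowski's inequality,
\[
(EZ^2)^{1/2}\leq C\ve_n\sum_{j,k\geq0}2^{-(j+k)(q-1/2)},
\]
and the sum is finite because $q>1/2$. \epf

\section{Sieve maximum likelihood estimation}

Let $N_1,\ldots,N_n$ be independent copies of $N$, with spike times $w_{i,j}$
and states $X_i(t)$. The data enter through the two measures
\[
\mu_n(f)=\frac1n\sum_{i=1}^n\int_0^Tf(X_i(t))\,dt,\qquad
\nu_n(f)=\frac1n\sum_{i=1}^n\sum_{j=1}^{N_i(T)}f(X_i(w_{i,j})).
\]
Indeed, for $\bar s,\bar r\in\Theta$ and
$\bar g=\sqrt{\bar s}\otimes\sqrt{\bar r}$, (\ref{eq:lik}) shows that the
average log-likelihood of the $n$ spike trains is
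\begin{equation}
\ell_n(\bar s,\bar r)=2\nu_n(\log\bar g)-\mu_n(\bar g^2).
\label{eq:ell}
\end{equation}

\begin{pn}\label{pn:lr}
Let $q>1/2$. There is a random variable $R_n\geq0$ with $ER_n\leq C\ve_n^2$ such
that, almost surely,
\[
\ell_n(\bar s,\bar r)-\ell_n(s,r)\leq R_n-\tfrac12\|\bar g-g\|^2
\qquad\text{for all }\bar s,\bar r\in\Theta.
\]
\end{pn}
\pf Reading $f/g$ as 0 where $g=0$, define random finite signed measures
\begin{equation}
A_n(f)=\nu_n(f/g)-\mu(fg),\qquad B_n(f)=\mu(f)-\mu_n(f).
\label{eq:AB}
\end{equation}
By Lemma \ref{la:var} in Appendix A, $A_n(f)$ and $B_n(f)$ have second moments
at most $C\|f\|^2/n$, and almost surely $g>0$ at every atom of $\nu_n$. Put
$D=\|\bar g-g\|$. From $\log x\leq x-1$ and the identity
$2g(\bar g-g)-(\bar g^2-g^2)=-(\bar g-g)^2$, we obtain
\begin{align*}
\ell_n(\bar s,\bar r)-\ell_n(s,r)
&\leq2\nu_n\Big(\frac{\bar g-g}{g}\Big)-\mu_n(\bar g^2-g^2)\\
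&=2A_n(\bar g-g)+B_n(\bar g^2-g^2)-D^2.
\end{align*}
Apply Proposition \ref{pn:max} to a constant multiple of $A_n$ with $h=g$, and
to a constant multiple of $B_n$ with $h=g^2$. Since $\|\bar g^2-g^2\|\leq2KD$,
this gives one random variable $Z$ with $EZ^2\leq C\ve_n^2$ such that almost
surely, for all $\bar s$ and $\bar r$, the last line is at most
\[
Z(D+\ve_n)-D^2\leq Z^2+\tfrac12\ve_n^2-\tfrac12D^2.
\]
Take $R_n=Z^2+\ve_n^2/2$. \epf

{\sc Definition.} For $\eta_n\geq0$, estimators $\hat s_n,\hat r_n$ with values
in $\Theta_n$ are $\eta_n$-sieve MLEs if
$\ell_n(\hat s_n,\hat r_n)\geq\ell_n(\bar s,\bar r)-\eta_n$ for all
$\bar s,\bar r\in\Theta_n$.

\medskip
We can now prove the main theorem.

\begin{tm}\label{tm:main}
Let $q>1/2$, $s,r\in\Theta$ and $0\leq\delta_n<\kappa_0$, and let
$\hat s_n,\hat r_n$ be $\eta_n$-sieve MLEs. Put
$\omega(u)=\int_0^{T-u}s(v)s(v+u)\,dv$. Then
\begin{equation}
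E\Big[\int_0^T(\hat s_n-s)^2\,dt+\int_0^T(\hat r_n-r)^2\,\omega\,du\Big]
\leq C(\ve_n^2+\eta_n+\delta_n).
\label{eq:main}
\end{equation}
In particular, if $\eta_n+\delta_n=O(n^{-2q/(2q+1)})$, then
\[
E\int_0^T|\hat s_n(t)-s(t)|\,dt=O(n^{-q/(2q+1)}),
\]
and if also $s>0$ on $[0,T)$, then for every $0<T^*<T$,
\[
E\int_0^{T^*}|\hat r_n(u)-r(u)|\,du=O(n^{-q/(2q+1)}).
\]
\end{tm}
\pf For $f\in\Theta$, define $f^\dag$ on $[0,T)$ by
$\sqrt{f^\dag}=\delta_n+(1-\delta_n/\kappa_0)\sqrt f$. This affine map sends
$[0,\kappa_0)$ onto $[\delta_n,\kappa_0)$ and has slope in $(0,1]$. Hence
$f^\dag\in\Theta_n$ and $\sqrt f\leq\sqrt{f^\dag}\leq\sqrt f+\delta_n$.
Replacing $(s,r)$ by $(s^\dag,r^\dag)$ therefore does not decrease the first
term of (\ref{eq:ell}), and changes the second by at most $C\delta_n$. It
follows that
\[
\ell_n(\hat s_n,\hat r_n)\geq\ell_n(s^\dag,r^\dag)-\eta_n
\geq\ell_n(s,r)-C\delta_n-\eta_n.
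\]
With $\hat g_n=\sqrt{\hat s_n}\otimes\sqrt{\hat r_n}$, Proposition \ref{pn:lr}
now gives
\begin{equation}
\|\hat g_n-g\|^2\leq2(R_n+\eta_n+C\delta_n)\qquad\text{a.s.}
\label{eq:root}
\end{equation}
By Lemma \ref{la:sep} and the inequality $|x-y|\leq2\sqrt K\,|\sqrt x-\sqrt y|$
on $[0,K]$,
\[
\|(\hat s_n-s)\otimes1\|^2+\|\sqrt s\otimes(\hat r_n-r)\|^2
\leq C\|\hat g_n-g\|^2.
\]
The first term on the left equals $\int_0^T(\hat s_n-s)^2dt$. By (\ref{eq:occ}),
the second is at least $e^{-K^2T}\int_0^T(\hat r_n-r)^2\omega\,du$. Taking
expectations in (\ref{eq:root}) yields (\ref{eq:main}).

If $s>0$, then $\omega$ is continuous and positive on $[0,T^*]$ and so is
bounded away from 0 there. Both $L_1$ bounds now follow from (\ref{eq:main}) by
the Cauchy--Schwarz inequality. \epf

{\sc Remark.} Theorem \ref{tm:main} contains Theorem 2 of Chan and Loh (2007).
They take $\delta_n=n^{-\alpha}$ with $2q/(2q+1)<\alpha<1$, so that
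$\delta_n\leq\ve_n^2$ and, for large $n$, $\delta_n<\kappa_0$. They take
$\eta_n<(\ve_n^*)^2/16$, where $\ve_n^*$ is the smallest $\ve>0$ satisfying
\[
\int_{\ve^2/2^8}^{\sqrt2\,\ve}x^{-1/(2q)}\,dx\leq c\,n^{1/2}\ve^2
\]
for a certain constant $c>0$. The integral is at most $C\ve^{1-1/(2q)}$, so a
large constant multiple of $\ve_n$ satisfies this inequality. Thus
$\eta_n=O(\ve_n^2)$.

\medskip
{\sc Remark.} The constant in (\ref{eq:main}) does not depend on $s$ or $r$. The
rate for $\hat s_n$ is therefore uniform over $\Theta^2$, and the rate for
$\hat r_n$ is uniform over pairs with a common positive lower bound on $s$. The
choice $\delta_n=0$, which is maximum likelihood without a sieve, is allowed.
The argument bounds the risk directly and does not produce the exponential tail
bounds that are intermediate steps in the original proof.

\section{Lower bounds}

Fix $0<\theta<T^*<T$. Let $\Omega$ be the set of $(s,r)\in\Theta^2$ with
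$s\geq\kappa_0^2/4$ on $[0,T)$ and $r=0$ on $[0,\theta]$. Both rates in Theorem
\ref{tm:main} are uniform over $\Omega$. The next result, which implies Theorems
3 and 4 of Chan and Loh (2007), shows that neither can be improved. We use bump
perturbations as they do, but replace Fano's lemma and the packing argument by
the averaging argument of Assouad (1983). In this section, constants may also
depend on $\theta$ and $T^*$.

\begin{tm}\label{tm:lower}
Let $q>0$. There is a constant $c>0$ such that for all $n\geq1$ and all
estimators $\tilde s_n,\tilde r_n$ based on $N_1,\ldots,N_n$,
\[
\sup_{(s,r)\in\Omega}E_{s,r}\int_0^T|\tilde s_n-s|\,dt\geq c\,\ve_n,\qquad
\sup_{(s,r)\in\Omega}E_{s,r}\int_0^{T^*}|\tilde r_n-r|\,du\geq c\,\ve_n.
\]
\end{tm}
\pf Let $m=\lceil n^{1/(2q+1)}\rceil$ and divide $J=[(\theta+T^*)/2,\,T^*)$ into
$m$ equal intervals $J_i$ with left endpoints $x_i$. Fix a nonzero
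${\mathcal C}^\infty$ function $\phi\geq0$ supported in $(0,1)$. For
$\gamma\in\{0,1\}^m$, put
\[
\Phi_\gamma(x)=m^{-q}\sum_{i=1}^m\gamma_i\,\phi\big((x-x_i)/|J_i|\big).
\]
Then $|\Phi_\gamma^{(j)}|\leq Cm^{j-q}$ for $0\leq j\leq q_0+1$, and hence
\[
|\Phi_\gamma^{(q_0)}(x)-\Phi_\gamma^{(q_0)}(y)|
\leq Cm^{-q_1}\min\{1,m|x-y|\}\leq C|x-y|^{q_1}.
\]
Let $a=\kappa_0/2$. Fix a ${\mathcal C}^\infty$ function $b\geq0$ on
$\mathbb R$ that vanishes on $[0,\theta]$, is a positive constant on $J$, and is
scaled so that $(2b)^2\in\Theta$. For all sufficiently small $\sigma>0$, and for
every $n$, the two families
\[
\big((a+\sigma\Phi_\gamma)^2,\ b^2\big)\qquad\text{and}\qquad
\big(a^2,\ (b+\sigma\Phi_\gamma)^2\big),\qquad\gamma\in\{0,1\}^m,
\]
lie in $\Omega$. Consider either family. Write $f_\gamma$ for the component that
varies, $\tilde f$ for its estimator and $P_\gamma$ for the law of the data.

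Suppose that $\gamma$ and $\gamma'$ differ only in coordinate $i$. Then
$f_\gamma=f_{\gamma'}$ outside $J_i$. Since $a$ and $b$ are positive constants
on $J$, there is a constant $c_1>0$ such that
\[
\sup_{J_i}|\log(f_{\gamma'}/f_\gamma)|\leq C\sigma m^{-q},\qquad
\int_{J_i}|f_\gamma-f_{\gamma'}|\geq c_1\sigma m^{-q-1}.
\]
By Lemma \ref{la:kl} in Appendix A, the Kullback--Leibler divergence satisfies
${\rm KL}(P_\gamma,P_{\gamma'})\leq Cn\sigma^2m^{-2q-1}\leq1/2$ once $\sigma$ is
fixed small enough, independently of $n$. Pinsker's inequality states that
$\int\min(dP,dQ)\geq1-[{\rm KL}(P,Q)/2]^{1/2}$ [see Tsybakov (2009), Section
2.4]. Together with the triangle inequality, it gives
\[
E_\gamma\int_{J_i}|\tilde f-f_\gamma|+E_{\gamma'}\int_{J_i}|\tilde f-f_{\gamma'}|
\geq\tfrac12c_1\sigma m^{-q-1}.
\]
Averaging over $\gamma$ and summing over $i$, we obtain
\[
\max_\gamma E_\gamma\int_J|\tilde f-f_\gamma|\geq\tfrac14c_1\sigma m^{-q}
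\geq2^{-q-2}c_1\sigma\,\ve_n.
\]
The first family gives the bound for $s$ and the second gives that for $r$. \epf

\section{Appendix A}

We use the following standard fact [see Andersen, Borgan, Gill and Keiding
(1993), Sections II.3 and II.4]. If a counting process has bounded intensity
$\lambda$ and $H$ is a bounded predictable process, then
$\sum_{j\leq N(T)}H(w_j)-\int_0^TH\lambda\,dt$ has mean 0 and variance
$E\int_0^TH^2\lambda\,dt$. The process $X$ is adapted and left continuous, hence
predictable. Writing $M_n(f)=\nu_n(f)-\mu_n(fg^2)$, we therefore have for
bounded measurable $f$
\begin{equation}
EM_n(f)=0,\qquad E[M_n(f)^2]=\|fg\|^2/n.
\label{eq:mart}
\end{equation}

\begin{la}\label{la:var}
Almost surely, $g>0$ at every atom of $\nu_n$. For bounded measurable $f$, the
measures in {\rm (\ref{eq:AB})} satisfy
\[
E[B_n(f)^2]\leq T\|f\|^2/n,\qquad E[A_n(f)^2]\leq2(1+K^2T)\|f\|^2/n.
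\]
\end{la}
\pf The first assertion follows from $EM_n({\bf 1}_{\{g=0\}})=0$. By
independence and the Cauchy--Schwarz inequality,
\[
nE[B_n(f)^2]={\rm Var}\int_0^Tf(X(t))\,dt\leq T\|f\|^2.
\]
Put $f_k=(f/g){\bf 1}_{\{g>1/k\}}$. By (\ref{eq:mart}),
$E[M_n(f_k)^2]\leq\|f\|^2/n$. As $k\to\infty$, $M_n(f_k)\to M_n(f/g)$, because
$\nu_n$ has finitely many atoms and $|f_kg^2|\leq K|f|$. Fatou's lemma gives
$E[M_n(f/g)^2]\leq\|f\|^2/n$. Finally, $A_n(f)=M_n(f/g)-B_n(fg)$ and
$\|fg\|\leq K\|f\|$. \epf

The last lemma is needed only in Section 4.

\begin{la}\label{la:kl}
Let $J\subset[0,T)$ be an interval and let $\bar s,\bar r\in\Theta$ satisfy
$\bar s\otimes\bar r=e^f\,(s\otimes r)$. Suppose that $|f|\leq\tau\leq1$ and
that $f(t,u)=0$ unless $t\in J$ or $u\in J$. Then
\[
E[\ell_n(s,r)-\ell_n(\bar s,\bar r)]\leq C\tau^2|J|.
\]
\end{la}
\pf By (\ref{eq:ell}) and (\ref{eq:mart}), the left side equals
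$\mu(g^2(e^f-1-f))$, which is at most $K^2\mu(f^2)$. The first coordinate of $X$
spends time $|J|$ in $J$. The second spends time at most $|J|$ in $J$ following
each spike, and $EN(T)\leq K^2T$. Hence $\mu(f^2)\leq\tau^2(1+K^2T)|J|$. \epf

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\sc Andersen, P. K., Borgan, \O., Gill, R. D.} and {\sc Keiding, N.} (1993).
{\em Statistical Models Based on Counting Processes}. Springer, New York.

{\sc Assouad, P.} (1983). Deux remarques sur l'estimation. {\em C. R. Acad. Sci.
Paris S\'er. I Math.} {\bf 296} 1021--1024.

{\sc Baraud, Y.} and {\sc Birg\'e, L.} (2009). Estimating the intensity of a
random measure by histogram type estimators. {\em Probab. Theory Related Fields}
{\bf 143} 239--284.

{\sc Berry, M. J.} and {\sc Meister, M.} (1998). Refractoriness and neural
precision. {\em J. Neurosci.} {\bf 18} 2200--2211.

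{\sc Birg\'e, L.} and {\sc Massart, P.} (1998). Minimum contrast estimators on
sieves: exponential bounds and rates of convergence. {\em Bernoulli} {\bf 4}
329--375.

{\sc Birman, M. S.} and {\sc Solomjak, M. Z.} (1967). Piecewise-polynomial
approximations of functions of the classes $W_p^\alpha$. {\em Math. USSR Sb.}
{\bf 2} 295--317.

{\sc Brillinger, D. R.} (1992). Nerve cell spike train data analysis: a
progression of technique. {\em J. Amer. Statist. Assoc.} {\bf 87} 260--271.

{\sc Chan, H. P.} and {\sc Loh, W.-L.} (2007). Some theoretical results on
neural spike train probability models. {\em Ann. Statist.} {\bf 35} 2691--2722.
arXiv:math/0703829.

{\sc Daley, D. J.} and {\sc Vere-Jones, D.} (2003). {\em An Introduction to the
Theory of Point Processes}, Vol.~I, 2nd ed. Springer, New York.

{\sc Dayan, P.} and {\sc Abbott, L. F.} (2001). {\em Theoretical Neuroscience}.
MIT Press, Cambridge, MA.

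{\sc Eggermont, P. P. B.} and {\sc LaRiccia, V. N.} (1999). Optimal convergence
rates for Good's nonparametric maximum likelihood density estimator. {\em Ann.
Statist.} {\bf 27} 1600--1615.

{\sc Johnson, D. H.} and {\sc Swami, A.} (1983). The transmission of signals by
auditory-nerve fiber discharge patterns. {\em J. Acoust. Soc. Amer.} {\bf 74}
493--501.

{\sc Kaji, T.} (2026). The Hellinger bounds on the Kullback--Leibler divergence
and the Bernstein norm. arXiv:2601.17860.

{\sc Kloeckner, B. R.} (2020). Empirical measures: regularity is a counter-curse
to dimensionality. {\em ESAIM Probab. Stat.} {\bf 24} 408--434.
arXiv:1802.04038.

{\sc Miller, M. I.} (1985). Algorithms for removing recovery-related distortion
from auditory-nerve discharge patterns. {\em J. Acoust. Soc. Amer.} {\bf 77}
1452--1464.

{\sc Sart, M.} (2015). Model selection for Poisson processes with covariates.
{\em ESAIM Probab. Stat.} {\bf 19} 204--235. arXiv:1112.5634.

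{\sc Tsybakov, A. B.} (2009). {\em Introduction to Nonparametric Estimation}.
Springer, New York.

{\sc van de Geer, S.} (1993). Hellinger-consistency of certain nonparametric
maximum likelihood estimators. {\em Ann. Statist.} {\bf 21} 14--44.

{\sc van de Geer, S.} (1995). Exponential inequalities for martingales, with
application to maximum likelihood estimation for counting processes. {\em Ann.
Statist.} {\bf 23} 1779--1801.

{\sc Wong, W. H.} and {\sc Shen, X.} (1995). Probability inequalities for
likelihood ratios and convergence rates of sieve MLEs. {\em Ann. Statist.}
{\bf 23} 339--362.

\endgroup
\end{document}
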